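\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Integrable deformed Toda systems for arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
M.~Vasilev recently proved that the long-range deformation of the open Toda chain due to M.~Mucciconi and L.~Petrov is integrable, and left open the problem of writing it in terms of the root system. We construct deformed Toda systems for every finite and affine root system, including the exceptional and twisted ones. They depend on two orderings of the Dynkin diagram and on two parameters for each vertex. The Hamiltonian is an explicit sum over positive roots, is quadratic in the momenta, and specialises in type $A$ to the Mucciconi--Petrov operator. We give a Lax pair and prove classical and quantum integrability for all values of the parameters. In the closed case the coupling constant becomes in general a dynamical variable, and we find the extra integral that this requires. Finally, we construct polynomial eigenfunctions of the open systems, and relativistic deformed Toda systems in all types.
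\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Toda chain \cite{T} has an integrable version for every finite or affine root system \cite{Bo,Ko}, and so does its relativistic analogue \cite{R,E,Se}. This uniformity is what ties Toda systems to representation theory and to the geometry of flag varieties.

For the root system $A_{n-1}$ the Hamiltonian is $\frac12\sum p_i^2-\sum\xi_i/\xi_{i+1}$, where $p_i=\xi_i\partial_{\xi_i}$ in the quantum case. In their work on spin Whittaker functions, M.~Mucciconi and L.~Petrov \cite{MP} found a deformation in which all pairs of particles interact. In the normalisation of \cite{V} it reads
\begin{equation}\label{MP}
\frac12\sum_{i=1}^n p_i^2-\sum_{i<j}S^{2(j-i-1)}\frac{\xi_i}{\xi_j}(1+Sp_i)(1-Sp_j).
\end{equation}
M.~Vasilev \cite{V} proved that \eqref{MP} is integrable, and constructed closed, relativistic and van Diejen-type versions. His method uses $2\times2$ Lax operators attached to the particles, so it needs the particle coordinates $\xi_i$. He observed that the sum in \eqref{MP} runs over the positive roots, but that the momenta in it prevented him from finding a coordinate-free form \cite[Remark 3.3]{V}.

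In this paper we find such a form and use it to pass to all root systems. To a total order on the vertices of a Dynkin diagram and parameters $S_i$ we attach affine functions $\varphi_i$ of the momenta, and explicit vectors $F_{i,\beta}$ in the negative root spaces. Two such choices give the Hamiltonian
\begin{equation}\label{Hintro}
H=\frac12(p,p)+\sum_{\beta>0}x^\beta\sum_{a,b}\langle F_{a,\beta},F'_{b,\beta}\rangle\,\varphi_a\varphi'_b .
\end{equation}
The sum is finite. For $S_i=S_i'=0$ this is the Toda Hamiltonian, and for type $A$ with opposite orders it gives \eqref{MP}. We prove that \eqref{Hintro} is classically and quantum integrable for every finite or affine type and all parameters (Theorem \ref{main}). The sum can contain all positive roots in types $A$ and $C$, and we show that no construction of this kind can achieve this in other finite types (Proposition \ref{nogo}). We also construct relativistic deformations in all types (Theorem \ref{mainq}), which include the open relativistic chain of \cite{V}. For the closed relativistic systems we prove commutativity for all parameters, but independence only for generic ones. The closed chains and the van Diejen-type chain of \cite{V} are not special cases of our theorems (see Remark \ref{closedrem}).

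Let us say where the ingredients come from. Classical commutativity rests on the Adler--Kostant--Symes argument \cite{A,Ko,Sy,RS}. Toda flows on general coadjoint orbits of a Borel subgroup were studied by Symes \cite{Sy} and by Goodman and Wallach \cite{GW}. When our two choices coincide, the classical open system is a flow of that kind; the operator \eqref{MP} requires two different choices. The quantum construction modifies the Kazhdan--Kostant reduction and its affine version \cite{E}: we replace the characters of $\n_\pm$ by representations in first-order differential operators. Nilpotent algebras of such operators, attached to trees, were considered by Xu \cite{X}. The use of two orientations of the Dynkin diagram goes back to the $q$-Toda systems of Gonin and Tsymbaliuk \cite{GT}, which extend \cite{E,Se}. Our relativistic Lax operators are the group-like elements of Berenstein \cite{Be}, related to Feigin's homomorphism \cite{IM}, for a particular non-reduced word. Traces of such products for reduced words are familiar from cluster integrable systems \cite{FM}.

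The paper is organised as follows. Section 2 recalls the tools used for ordinary Toda systems. Section 3 constructs the deformed systems and proves their integrability, first classical and then quantum, and ends with the polynomial eigenfunctions. Section 4 treats the relativistic case.

\section{Toda systems}

This section fixes notation and collects known results. Our reference for Kac--Moody algebras is \cite{Kac}.

\subsection{Classical Toda systems}

Let $(a_{ij})_{i,j\in I}$ be an indecomposable Cartan matrix of finite or affine type. Let $\g=\n_-\oplus\h\oplus\n_+$ be its Kac--Moody algebra, with generators $e_i,f_i,h_i$ and simple roots $\alpha_j(h_i)=a_{ij}$. Put $\bb_\pm=\h\oplus\n_\pm$. We normalise the invariant form by $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $(e_i,f_i)=1/d_i$, with positive integers $d_i$. Let $\tau$ be the anti-involution that fixes $\h$ and exchanges $e_i$ and $f_i$. On $\n_-$ we use the form $\langle u,v\rangle=(u,\tau v)$, for which $\ad e_i$ is adjoint to $\ad f_i$.

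In affine type let $\delta=\sum m_i\alpha_i$ be the minimal imaginary root, $K=\sum m_i^\vee h_i$ the central element, and $r=|I|-1$. Then $\LL=[\g,\g]/\C K$ is the loop algebra of a simple Lie algebra $\bar\g$, twisted by a diagram automorphism $\sigma$. The loop variable $t$ has weight $\delta$. In finite type put $\LL=\bar\g=\g$, $\sigma=1$ and $r=|I|$. In both cases the $h_i$ span an $r$-dimensional subspace $\bar\h\subset\LL$.

The phase space has coordinates $x_i\in\C^\times$ and $z_i\in\C$, $i\in I$, with the only non-zero brackets $\{z_i,x_i\}=x_i$. We write
\[
p=\sum_i d_iz_ih_i,\qquad (p,p)=\sum_{i,j}(\alpha_i,\alpha_j)z_iz_j,\qquad x^{\sum n_i\alpha_i}=\prod_i x_i^{n_i}.
\]
The Toda Hamiltonian is
\begin{equation}\label{Toda}
\tfrac12(p,p)+\sum_{i\in I}d_ix_i .
\end{equation}
It is called open in finite type and closed in affine type. In the closed case $Q=x^\delta$ is conserved, and it is usually fixed and regarded as a coupling constant. A system is \emph{integrable} if it has $|I|$ Poisson commuting integrals whose differentials are generically independent.

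By an \emph{invariant} we mean a homogeneous polynomial on $\bar\g$ that is invariant under $\bar\g$ and $\sigma$. For an invariant $\Phi$ and $L\in\LL$ write $\Phi(L(t))=\sum_n\Phi^{[n]}(L)t^n$; in finite type only $n=0$ occurs. The common zeros of the non-constant invariants form the nilpotent cone, which meets $\bar\h$ only at $0$. Hence we can fix invariants $\Phi_1,\dots,\Phi_r$ that are algebraically independent on $\bar\h$, with $\Phi_1^{[0]}(L)=\frac12(L,L)$.

Let $R$ act by $1,0,-1$ on $\n_+,\bar\h,\n_-$, and put $[u,v]_R=\frac12([Ru,v]+[u,Rv])$.

\begin{prop}[\cite{RS}]\label{AKS}
Let $L$ be a function on a Poisson manifold with values in a finite-dimensional subspace of $\LL$. Suppose that $\{(L,u),(L,v)\}=(L,[u,v]_R)$ for all $u,v\in\LL$. Then all the functions $\Phi^{[n]}(L)$ Poisson commute, and $\{\frac12(L,L),L\}=\frac12[L,RL]$.
\end{prop}

\begin{proof}
The gradient of $\Phi^{[n]}$ at $L$ commutes with $L$. If $[u,L]=0$, invariance of the form gives $(L,[u,v]_R)=\frac12([L,Ru],v)$. This vanishes when also $[v,L]=0$, and for $u=L$ it gives the second claim.
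\end{proof}

We also need Kostant's observation \cite{Ko59} that cyclic elements are semisimple, in the following form.

\begin{prop}\label{cyclic}
In affine type there are $n>0$ and an invariant $\Phi_0$ of degree $n\hgt\delta$ such that $\Phi_0^{[n]}(\sum d_ie_i)\ne0$ and $\Phi_0^{[-n]}(\sum d_if_i)\neq0$.
\end{prop}

\begin{proof}
For $E=\sum\sqrt{m_i^\vee}\,e_i$ we have $[E,\tau E]=K=0$ in $\LL$. At $t=1$ the elements $E$ and $\tau E$ are non-zero and adjoint to each other with respect to a compact form of $\bar\g$. Thus both are semisimple, and some non-constant invariant $\Phi_0$ vanishes at neither. Invariance under $\bar\h$ forces $\Phi_0(\sum c_ie_i)$ to be a multiple of $t^n\prod c_i^{nm_i}$ with $n\hgt\delta=\deg\Phi_0$, and this multiple is non-zero. The same applies to the $f_i$.
\end{proof}

\subsection{Quantum Toda systems}

We quantise by $z_i\mapsto\widehat z_i=\hbar x_i\partial_{x_i}$. Our operators are polynomials in $x_i$, $\widehat z_i$ and $\hbar$, and the \emph{symbol} of an operator is the function obtained at $\hbar=0$. A quantum system is \emph{integrable} if it has $|I|$ commuting operators with independent symbols.

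The integrals come from central operators. Fix $\varrho\in\h^*$ with $\varrho(h_i)=1$. Call a $\g$-module \emph{smooth} if each vector is killed by all root spaces of large height. In affine type, call it \emph{critical} if $K$ acts by $-\varrho(K)$; in finite type this condition is empty. We use two known facts.

First, the Casimir operator $\Omega$ commutes with $\g$ on smooth modules \cite[Theorem 2.6]{Kac}. On a vector of weight $\lambda$ it acts as $(\lambda+2\varrho,\lambda)+2\sum_{\beta>0}\sum_jf_\beta^je_\beta^j$, where $e_\beta^j$ and $f_\beta^j$ are dual bases of $\g_{\pm\beta}$.

Second, for every invariant $\Phi$ and every $n$ there is a formal sum $C_\Phi^{[n]}$ of monomials in elements of $[\g,\g]$, of weight $-n\delta$ and length at most $\deg\Phi$, with these properties.
\begin{itemize}
\item[(C1)] For each $s$, all but finitely many of the monomials lie in the left ideal generated by the root spaces of height greater than $s$.
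\item[(C2)] $C_\Phi^{[n]}$ commutes with $[\g,\g]$ on every smooth critical module.
\item[(C3)] If each factor $u$ is replaced by $(L,u)$, the monomials of length $\deg\Phi$ add up to $\Phi^{[n]}(L)$.
\end{itemize}
In finite type we take the central element of $U(\g)$ whose Harish-Chandra image is $\Phi|_\h$. In affine type the Feigin--Frenkel theorem \cite{FF,F} provides a central vector with leading term $\Phi$ in the critical vacuum vertex algebra of $\bar\g$. It can be averaged over $\sigma$, and the $C_\Phi^{[n]}$ are the modes of its field. This includes twisted $\g$. Indeed, smooth modules are then $\sigma$-twisted modules over that vertex algebra, and the field is still a finite combination of normally ordered products of currents and their derivatives, with powers of the formal variable as coefficients \cite{Li,BK}.

By (C1) and (C2), the $C_\Phi^{[n]}$ commute with each other on smooth critical modules. Their products of weight zero commute with $\g$, and hence with $\Omega$.

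\section{Deformed Toda systems}

\subsection{Classical deformed open Toda systems}

The constructions of this subsection apply to affine types as well, unless stated otherwise. A \emph{datum} is a total order $\prec$ on $I$ together with numbers $S_i\in\C$. Put
\begin{equation}\label{ell}
\ell_i(z)=z_i+\sum_{j\succ i}a_{ij}z_j,\qquad \varphi_i=1+S_i\ell_i(z).
\end{equation}
For $\beta=\sum n_j\alpha_j$ we write $\ell_i(\beta)$ for the value of $\ell_i$ at $z_j=n_j$. Define
\begin{equation}\label{F}
F_b=d_b\Bigl(\,\prod_{k\prec b}^{\longrightarrow}\exp(S_k\ad f_k)\Bigr)f_b=\sum_{\beta>0}F_{b,\beta},\qquad F_{b,\beta}\in\g_{-\beta},
\end{equation}
where the indices in the product increase from left to right. The sum is finite, because each $\ad f_k$ is locally nilpotent. Finally, let $\rho$ be the linear map on $\n_+$ given by
\[
\rho(u)=x^\beta\sum_b(u,F_b)\,\varphi_b\qquad(u\in\g_\beta).
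\]
In particular $\rho(e_i)=x_i\varphi_i$. The following proposition is the key step.

\begin{prop}\label{hom}
For all $u,v\in\n_+$ we have $\{\rho(u),\rho(v)\}=\rho([u,v])$.
\end{prop}

\begin{proof}
By the Jacobi identity it suffices to consider the bracket of a generator $e_i$ with $u\in\g_\beta$. We have
\begin{equation}\label{br}
\{x^\alpha\varphi_a,x^\beta\varphi_b\}=x^{\alpha+\beta}\bigl(S_a\ell_a(\beta)\varphi_b-S_b\ell_b(\alpha)\varphi_a\bigr).
\end{equation}
Put $c_b=(u,F_b)$. Since $([e_i,u],F_b)=-(u,[e_i,F_b])$, it is enough to show that
\begin{equation}\label{need}
-(u,[e_i,F_b])=S_i\ell_i(\beta)c_b-\delta_{ib}\sum_aS_a\ell_a(\alpha_i)c_a .
\end{equation}

Let $i\succ b$. Then $F_b$ involves no $f_j$ with $j\succeq i$. So $[e_i,F_b]=0$, and $\ell_i(\beta)=0$ whenever $c_b\ne0$.

Let $i\prec b$. The operator $\ad e_i$ commutes with $\ad f_k$ for $k\neq i$. In \eqref{F}, the factor $\exp(S_i\ad f_i)$ acts on a sum of vectors $v$ of weights $-\sum_{j\succ i}n_j\alpha_j$. They satisfy $[e_i,v]=0$ and $[h_i,v]=cv$, where $c=-\sum_{j\succ i}a_{ij}n_j$. Hence
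\[
\ad e_i\,\frac{(\ad f_i)^{n_i+1}}{(n_i+1)!}\,v=(c-n_i)\frac{(\ad f_i)^{n_i}}{n_i!}\,v .
\]
As $c-n_i=-\ell_i(\beta)$, the component of $[e_i,F_b]$ in $\g_{-\beta}$ equals $-S_i\ell_i(\beta)F_{b,\beta}$. This is \eqref{need}.

Let $i=b$. Then $[e_b,F_b]$ is obtained by replacing $f_b$ with $h_b$ in \eqref{F}. We have $\exp(S_a\ad f_a)h_b=h_b+S_aa_{ba}f_a$ and $d_ba_{ba}=d_aa_{ab}$. Expanding one factor at a time gives
\[
[e_b,F_b]=d_bh_b+\sum_{a\prec b}S_aa_{ab}F_a .
\]
On the right of \eqref{need}, the term $a=b$ cancels the first term, because $\ell_b(\beta)=1$ whenever $c_b\neq0$. Also $\ell_a(\alpha_b)$ equals $a_{ab}$ for $a\prec b$ and $0$ for $a\succ b$. So the two sides agree.
\end{proof}

Now take a second datum $(\prec',S')$, unrelated to the first, and mark its objects by primes. We define the Lax matrix $L\in\LL$ by
\begin{equation}\label{Lax}
L=p+\Lambda_-+\Lambda_+,\qquad \Lambda_-=\sum_{a,\beta}x^\beta\varphi_aF_{a,\beta},\qquad\Lambda_+=\sum_b\varphi'_b\,\tau F'_b .
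\end{equation}
The \emph{deformed Toda Hamiltonian} is $H=\frac12(L,L)$. It is given by \eqref{Hintro}, and it reduces to \eqref{Toda} at $S=S'=0$. Put $H_k=\Phi_k^{[0]}(L)$ for $1\le k\le r$, so that $H_1=H$.

\begin{prop}\label{comm}
The functions $\Phi^{[0]}(L)$ and $\Phi^{[n]}(L)\Phi^{[-n]}(L)$, for all invariants $\Phi$ and all $n$, Poisson commute. The equations of motion imply the Lax equation
\[
\{H,L\}=[\Lambda_--\eta,L],
\]
where $\eta\in\h$ is determined modulo the centre by $\alpha_i(\eta)=\sum_bS'_b\ell'_b(\alpha_i)(\Lambda_-,\tau F_b')$.
\end{prop}

\begin{proof}
Take a second copy $(x',z')$ of the phase space, and on the product define
\[
\widetilde L=\frac12\sum_id_i(z_i+z_i')h_i+\sum_{a,\beta}x^\beta\varphi_a(z)F_{a,\beta}+\sum_{b,\beta}x'^\beta\varphi'_b(z')\,\tau F'_{b,\beta}.
\]
For $u\in\n_+$ and $v\in\n_-$ we have $(\widetilde L,u)=\rho(u)$ and $(\widetilde L,v)=\rho'(\tau v)$, the latter in the primed variables. These two functions Poisson commute. For $h\in\bar\h$, the bracket with $(\widetilde L,h)$ multiplies both $x^\beta$ and $x'^\beta$ by $\frac12\beta(h)$. Together with Proposition \ref{hom} and the fact that $\tau$ reverses commutators, this verifies the hypothesis of Proposition \ref{AKS}.

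By invariance under $\bar\h$, the function $\Phi^{[n]}(\widetilde L)$ contains only monomials $x^\beta x'^{\beta'}$ with $\beta'-\beta=n\delta$. So the functions in the statement, evaluated on $\widetilde L$, lie in the Poisson algebra generated by $x_ix_i'$, $z_i$ and $z_i'$. In this algebra the $z_i-z_i'$ are central. Therefore the substitution $x_ix_i'\mapsto x_i$, $z_i'\mapsto z_i$ preserves brackets, and the first claim follows.

On the locus $z'=z$, the matrix $L$ equals $\Ad(g)\widetilde L$, where $g$ is the torus element on which $\alpha_i$ takes the value $1/x_i'$. Along the flow,
\[
\alpha_i(\dot gg^{-1})=-\partial_{z_i'}\tfrac12(\widetilde L,\widetilde L)=-\alpha_i(\tfrac12p+\eta).
\]
Proposition \ref{AKS} then gives $\dot L=[\frac12(\Lambda_--\Lambda_+-p)-\eta,L]$. Adding $\frac12L$ to the first argument gives the Lax equation.
\end{proof}

The coefficients in \eqref{Hintro} can be written without structure constants.

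\begin{prop}\label{explicit}
\emph{(i)} If the two orders coincide, then
\[
H=\tfrac12(p,p)+\sum_bd_bY_b\,\varphi_b\varphi_b',\qquad Y_b=x_b\prod_{k\prec b}(1+S_kS_k'Y_k)^{-a_{kb}} .
\]
\emph{(ii)} If the Dynkin diagram is a tree with simple edges and $d_i=1$, then
\[
H=\tfrac12(p,p)+\sum_D(-1)^{\operatorname{dist}(a,b)}\prod_{j\in D\setminus a}S_j\prod_{j\in D\setminus b}S_j'\prod_{j\in D}x_j\;\varphi_a\varphi_b' .
\]
Here $D$ runs over the connected subdiagrams that have a unique local maximum $a$ for $\prec$ and a unique local maximum $b$ for $\prec'$.
\end{prop}

\begin{proof}
If $[e_k,v]=0$ and $[h_k,v]=cv$, then $w=(\ad f_k)^nv/n!$ satisfies $\langle w,w\rangle=\binom cn\langle v,v\rangle$, and $w=0$ for $n>c$. We apply this to the factors of \eqref{F}, with $\beta=\sum n_j\alpha_j$ and $c_k=-\sum_{j\succ k}a_{kj}n_j$.

(i) The vectors $F_{b,\beta}$ and $F'_{b,\beta}$ vanish unless $b$ is the largest vertex in the support of $\beta$ and $n_b=1$. In that case
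\[
\langle F_{b,\beta},F'_{b,\beta}\rangle=d_b\prod_{k\prec b}\binom{c_k}{n_k}(S_kS_k')^{n_k}.
\]
Summing over $n_k$ for the smallest $k$ produces $(1+S_kS_k'x_k)^{c_k}$. This amounts to multiplying each $x_j$ with $j\succ k$ by $(1+S_kS'_kx_k)^{-a_{kj}}$. Repeating the step gives $Y_b$.

(ii) In a tree, a vertex outside a connected set has at most one neighbour in it. By descending induction, $n_k\le c_k\le1$ for all $k\prec a$ in every non-zero term of $F_a$. So these terms are $\prod_{j\in D\setminus a}S_j\cdot f_{D,a}$, where $D$ is connected with unique local maximum $a$. Here $f_{D,a}$ is obtained from $f_a$ by applying the $\ad f_j$, $j\in D\setminus a$, each one after its neighbour on the path to $a$. We have $\langle f_{D,a},f_{D,a}\rangle=1$.

Any two admissible sequences of the $\ad f_j$ differ by exchanges of commuting operators, so they give the same vector. If $a$ and $b$ are adjacent, we may start with $[f_b,f_a]=-[f_a,f_b]$, whence $f_{D,b}=-f_{D,a}$. The sign follows.
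\end{proof}

For $A_{n-1}$, let $\prec$ be the natural order, $\prec'$ the opposite order, and $S_i=S_i'=S$. Put $p_i=z_i-z_{i-1}$ with $z_0=z_n=0$, and $x_i=-\xi_i/\xi_{i+1}$. Then $\varphi_{j-1}=1-Sp_j$ and $\varphi_i'=1+Sp_i$. Part (ii) becomes exactly \eqref{MP}, at zero total momentum.

For $G_2$, with $\alpha_1$ short and both orders given by $1\prec2$, part (i) gives
\begin{multline*}
H=z_1^2-3z_1z_2+3z_2^2+x_1\bigl(1+S_1(z_1-3z_2)\bigr)\bigl(1+S_1'(z_1-3z_2)\bigr)\\
+3x_2(1+S_1S_1'x_1)^3(1+S_2z_2)(1+S_2'z_2).
\end{multline*}

\begin{remark}
Suppose in part (ii) that each order decreases with the distance from some chosen vertex. Then every connected subdiagram contributes; for $E_8$ there are $44$ of them. In types $A$, $D$, $E$ with $S_i=S_i'=S$, the coefficient of a root $\beta$ is $\pm S^{2\hgt\beta-2}$. The exponent is the length of the reflection $s_\beta$ minus one, as observed for type $A$ in \cite{V}.
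\end{remark}

In types $A_r$ and $C_r$ (with $\alpha_r$ long), part (i) with the natural order and non-zero parameters contains every positive root. In the other finite types some roots are missing. This cannot be repaired by another choice of $\rho$, which extends to $\bb_+$ by $h\mapsto(p,h)$.

\begin{prop}\label{nogo}
Let $\g$ be simple of rank $r$, not isomorphic to $A_r$ or $C_r$, with highest root $\theta$. Every Lie algebra homomorphism $\rho$ from $\bb_+$ to functions on a $2r$-dimensional symplectic manifold satisfies $\rho(e_\theta)=0$.
\end{prop}

\begin{proof}
Suppose that $\rho(e_\theta)\ne0$ at some point. The form $\rho([u,v])=\{\rho(u),\rho(v)\}$ on $\bb_+$ has rank at most $2r$ at this point. There are $2h^\vee-4$ roots $\alpha$ with $\alpha(\theta^\vee)=1$, where $h^\vee$ is the dual Coxeter number. Restrict the form to the span of their root vectors, $e_\theta$ and $\theta^\vee$. There $e_\theta$ pairs only with $\theta^\vee$, and $e_\alpha$ pairs with $e_{\alpha'}$ exactly when $\alpha+\alpha'=\theta$. So the restriction is non-degenerate, and $2h^\vee-2\le2r$. This inequality holds only for $A_r$ and $C_r$.
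\end{proof}

\subsection{Classical deformed closed Toda systems}

Let $\g$ be affine, so that $L$ depends on the spectral parameter $t$. Since $\{\varphi_i,Q\}=S_i\ell_i(\delta)Q$, the function $Q=x^\delta$ is in general no longer conserved. The system then has $r+1$ degrees of freedom, and $H_1,\dots,H_r$ do not suffice. The missing integral is
\begin{equation}\label{J}
J=\Phi_0^{[n]}(L)\,\Phi_0^{[-n]}(L),
\end{equation}
with $\Phi_0$ and $n$ as in Proposition \ref{cyclic}. It commutes with the $H_k$ by Proposition \ref{comm}.

\begin{prop}\label{indep}
For all $S$ and $S'$, the functions $H_1,\dots,H_r$ in finite type, and $H_1,\dots,H_r,J$ in affine type, are independent.
\end{prop}

\begin{proof}
Rescale $x_i\mapsto\varepsilon x_i$. As $\varepsilon\to0$, the $H_k$ tend to $\Phi_k(p)$, which are independent functions of $z$. This settles the finite case.

In the affine case, $J=x^{n\delta}P(z)+(\text{terms of higher degree in }x)$, where
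\[
x^{n\delta}P(z)=\Phi_0^{[n]}(p+\Lambda_+)\,\Phi_0^{[-n]}(p+\Lambda_-).
\]
At $z=0$ we have $p=0$ and $\varphi_i=\varphi_i'=1$. Each of the two factors is then a sum of products of $n\hgt\delta$ root components, of total weight $\pm n\delta$. So only simple roots contribute, and
\[
P(0)=\Phi_0^{[n]}\Bigl(\sum d_ie_i\Bigr)\,\Phi_0^{[-n]}\Bigl(\sum d_if_i\Bigr)\ne0 .
\]
Thus $\varepsilon^{-n\hgt\delta}J$ tends to $x^{n\delta}P(z)$, which depends on $x$ and is therefore independent of the $\Phi_k(p)$. Independence of the limits implies independence of the original functions.
\end{proof}

For example, take $A_1^{(1)}$ with $0\prec1$, $S_0=S$ and all other parameters zero. Then
\[
H=(z_0-z_1)^2+x_0\bigl(1+S(z_0-2z_1)\bigr)+x_1 .
\]
Here $\{H,Q\}=-Sx_0Q$, and the conserved quantity that replaces $Q$ is $Q(1-Sz_0-S^2x_0)$.

\begin{remark}\label{closedrem}
If $S_i\ell_i(\delta)=S_i'\ell_i'(\delta)=0$ for all $i$, then $Q$ commutes with $L$. Fixing a generic value of $Q$ gives an integrable system with $r$ degrees of freedom. For $D_r^{(1)}$ with the standard order, this allows arbitrary $S_i$ and $S_i'$ for $2\le i\le r-2$. The closed chain of \cite{V} corresponds instead to the cyclic orientation of the diagram $A_r^{(1)}$, which is not induced by a total order.
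\end{remark}

\subsection{Quantum deformed Toda systems}

Let $\widehat\rho$ and $\widehat H$ be obtained from $\rho$ and \eqref{Hintro} by replacing $z_i$ with $\widehat z_i$, with all the $x_i$ on the left. Formula \eqref{br} holds without corrections when the bracket is replaced by $\hbar^{-1}[\,\cdot\,,\cdot\,]$. So the proof of Proposition \ref{hom} gives
\begin{equation}\label{qhom}
[\widehat\rho(u),\widehat\rho(v)]=\hbar\,\widehat\rho([u,v]).
\end{equation}

\begin{prop}\label{quant}
There are commuting differential operators $\widehat H_1=\widehat H,\widehat H_2,\dots,\widehat H_r$, together with $\widehat J$ in affine type, whose symbols are $H_1,\dots,H_r$ and $J$.
\end{prop}

\begin{proof}
Fix $\hbar\ne0$, and let $\V$ be the span of all monomials $x^\mu$ with $\mu\in\bigoplus\C\alpha_i$. Let $u\in\n_+$ act on $\V$ by $\hbar^{-1}\widehat\rho(u)$, and let $x^\mu$ have weight $\mu-\varrho$. By \eqref{qhom} this is a $\bb_+$-module. The primed datum gives a second one, which $\tau$ turns into a right $\bb_-$-module $\V'$. Put
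\[
M=U(\g)\otimes_{U(\bb_+)}\V,\qquad \mathcal X=\V'\otimes_{U(\bb_-)}M .
\]
The module $M$ is smooth, because $\widehat\rho$ vanishes on root spaces of large height. It is critical, because $\mu(K)=0$. By the PBW theorem $\mathcal X=\V'\otimes_{U(\h)}\V$, and this space has the basis $x^\mu\otimes1\otimes x^\mu$. We identify $\mathcal X$ with $\V$ by sending this vector to $x^\mu$. Every endomorphism of the $\g$-module $M$ induces an operator on $\mathcal X$, compatibly with composition. We apply this to the commuting endomorphisms
\[
\Omega,\qquad C^{[0]}_{\Phi_k}\quad(2\le k\le r),\qquad C^{[n]}_{\Phi_0}C^{[-n]}_{\Phi_0}.
\]

The operator $\Omega$ sends $x^\mu\otimes1\otimes x^\mu$ to
\[
\bigl((\mu,\mu)-(\varrho,\varrho)\bigr)x^\mu\otimes1\otimes x^\mu+2\sum_{\beta,j}x^\mu f_\beta^j\otimes1\otimes e^j_\beta x^\mu .
\]
Since $\sum_j(e_\beta^j,F_a)(\tau f_\beta^j,F'_b)=\langle F_{a,\beta},F'_{b,\beta}\rangle$, the element $\frac12\hbar^2(\Omega+(\varrho,\varrho))$ induces $\widehat H$.

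By (C1), each $C_\Phi^{[n]}$ acts on $1\otimes\V$ as a finite truncation $c_\Phi^{[n]}\in U([\g,\g])$. We choose it so that every omitted monomial has a factor $u$ with $(L,u)=0$. By (C2), the product $C_{\Phi_0}^{[n]}C_{\Phi_0}^{[-n]}$ acts on $1\otimes\V$ as $c_{\Phi_0}^{[-n]}c_{\Phi_0}^{[n]}$. So each remaining endomorphism acts there as an element $c$ of weight zero and length at most $s$, where $s=\deg\Phi_k$ or $s=2\deg\Phi_0$.

Write $c$ as a sum of PBW monomials $fhe$, where $f\in U(\n_-)$ has weight $-\beta$, $h$ is a monomial in the $h_i$, and $e\in U(\n_+)$ has weight $\beta$. Such a monomial gives
\begin{equation}\label{action}
x^\mu\otimes1\otimes x^\mu\longmapsto x^\mu f\otimes1\otimes he\,x^\mu ,
\end{equation}
which is a multiple of the basis vector $x^{\mu+\beta}$. Each factor $\hbar u$ contributes to this multiple a polynomial in $\hbar\mu$ and $\hbar$. At $\hbar=0$ and $z=\hbar\mu$, this polynomial is the value of $(L,u)$ at $x_i=1$. Hence $\hbar^sc$ induces a differential operator, polynomial in $\hbar$. Its symbol is obtained by replacing $u$ with $(L,u)$ in the monomials of length $s$. By (C3) this symbol is $H_k$ or $J$.
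\end{proof}

Propositions \ref{comm}, \ref{indep} and \ref{quant} together prove the main result of this section.

\begin{theorem}\label{main}
For every Cartan matrix of finite or affine type, every pair of orders and all values of $S_i$ and $S_i'$, the deformed Toda system \eqref{Hintro} is classically and quantum integrable. Its integrals are polynomial in the coordinates and momenta.
\end{theorem}

\subsection{Polynomial eigenfunctions}

It was noticed in \cite{V} that the deformed chain, unlike the ordinary one, has a pseudo-vacuum. This is true in every type, and in the open case the pseudo-vacuum is the first member of an explicit triangular family.

Let $\g$ be of finite type, $\hbar\neq0$, and all $S_i\ne0$. The matrix $(\ell_i(\alpha_j))$ is unitriangular, so there is a unique $\mu$ with $1+\hbar S_i\ell_i(\mu)=0$ for all $i$. Let $\mathcal C$ be the set of $\beta$ in the root lattice with $\ell_i(\beta)\ge0$ for all $i$. It is a free monoid of rank $r$. Since $a_{ij}\le0$ for $i\neq j$, all its elements satisfy $\beta\geq0$.

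\begin{theorem}
The operators $\widehat H_k$ preserve the span $\mathcal P$ of the monomials $x^{\mu-\beta}$, $\beta\in\mathcal C$, and $x^\mu$ is a joint eigenfunction. Suppose that $1$ and the numbers $(\mu,\alpha_i)$ are linearly independent over $\mathbb Q$. Then $\mathcal P$ has a basis of joint eigenfunctions
\[
\Psi_\beta=x^{\mu-\beta}+\sum_{\beta'\in\mathcal C,\ \beta'<\beta}c_{\beta\beta'}x^{\mu-\beta'},\qquad\widehat H_k\Psi_\beta=\Phi_k\bigl(\hbar(\mu-\beta)\bigr)\Psi_\beta .
\]
\end{theorem}

\begin{proof}
We have $\widehat\rho(e_i)x^{\mu-\beta}=-\hbar S_i\ell_i(\beta)\,x^{\mu-\beta+\alpha_i}$. Subtracting $\alpha_i$ from $\beta$ lowers $\ell_i(\beta)$ by one and does not lower the other $\ell_j(\beta)$. So either the coefficient vanishes or $\beta-\alpha_i\in\mathcal C$. Thus $\mathcal P$ is a $\bb_+$-submodule of $\V$.

By \eqref{action}, the $\widehat H_k$ preserve $\mathcal P$ and are triangular. Their diagonal entries are given by the Harish-Chandra homomorphism and equal $\Phi_k(\hbar(\mu-\beta))$. Each $\beta\in\mathcal C$ has finitely many predecessors in $\mathcal C$, and $\beta=0$ has none. Under our assumption the entries $\frac12\hbar^2(\mu-\beta,\mu-\beta)$ of $\widehat H$ are distinct. So $\widehat H$ has an eigenbasis of the stated form, and the operators commuting with it are diagonal in this basis.
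\end{proof}

\section{Deformed relativistic Toda systems}

In this section we deform the relativistic systems, using the same two data. The linear forms $\ell_i$ now appear in exponents, and the property we need is
\begin{equation}\label{Euler}
d_i\ell_i(\alpha_j)+d_j\ell_j(\alpha_i)=(\alpha_i,\alpha_j),
\end{equation}
which is immediate from \eqref{ell}.

Let $U_q$ be the quantum group of $[\g,\g]$, with generators $E_i,F_i,K_i^{\pm1}$ and $q_i=q^{d_i}$. (The vectors \eqref{F} are not used in this section.) For $X_i^+=E_i$ and $X_i^-=F_iK_i$ we have
\[
\Delta X_i^\pm=X_i^\pm\otimes1+K_i\otimes X_i^\pm,\qquad K_iX_j^\pm=q^{\pm(\alpha_i,\alpha_j)}X_j^\pm K_i .
\]
Let $V_1,\dots,V_r$ be the finite-dimensional fundamental modules, of level zero in affine type. We use the following facts; see \cite{Lu} for finite type and \cite[Theorem 5.17 and \S\S7--9]{Kas} for affine type.
\begin{itemize}
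\item[(V1)] $V_k$ has a weight basis in which the divided powers of $E_i$ and $F_i$ have entries in $\mathbb Q[q^{\pm1}]$. In particular it specialises at $q=1$.
\item[(V2)] Its weights lie in the convex hull of the Weyl orbit of the fundamental weight $\varpi_k$, which has multiplicity one.
\item[(V3)] $V_k(w)\otimes V_l(w')\cong V_l(w')\otimes V_k(w)$ for generic $w,w'$. Here $V(w)$ is $V$ with $E_0$ and $F_0$ multiplied by $w$ and $w^{-1}$. In finite type $V(w)=V$.
\end{itemize}

\subsection{Classical deformed relativistic Toda systems}

The phase space has coordinates $x_i,\Gamma_i\in\C^\times$ with $\{\Gamma_i,x_i\}=\Gamma_ix_i$. As in Proposition \ref{comm}, we start with two copies of it, the second marked by primes. Put $y_i=\prod_j\Gamma_j^{d_i\ell_i(\alpha_j)}$ and $y_i'=\prod_j(\Gamma_j')^{d_i\ell'_i(\alpha_j)}$, and
\begin{equation}\label{uv}
u_i=x_iy_i^{-1},\qquad v_i=S_ix_iy_i,\qquad u_i'=x_i'y_i',\qquad v_i'=S_i'x_i'(y_i')^{-1}.
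\end{equation}
Let $V$ be a tensor product of the $V_k$, taken at $q=1$. Let $\gamma$ act on its weight space $V_\nu$ by $\gamma_\nu=\prod_j\Gamma_j^{(\nu,\alpha_j)}$, and define $\gamma'$ in the same way. The Lax operators are
\begin{equation}\label{relLax}
L^+_V=\prod_{\prec}^{\longrightarrow}e^{u_ie_i}\prod_{\prec}^{\longleftarrow}e^{v_ie_i}\,\gamma,\qquad
L^-_V=\prod_{\prec'}^{\longrightarrow}e^{u'_if_i}\prod_{\prec'}^{\longleftarrow}e^{v'_if_i}\,\gamma' .
\end{equation}
Each of them runs through the Dynkin diagram once forwards and once backwards. At $S=S'=0$ only one factor for each simple root remains, as in the $q$-Toda systems of \cite{E,GT}.

The transfer matrix is $t_V=\Tr(L_V^-L_V^+)=\sum_nt_V^{[n]}$, where $t_V^{[n]}$ collects the monomials $x^\beta x'^{\beta'}$ with $\beta-\beta'=n\delta$. In finite type only $n=0$ occurs. To expressions that contain only monomials with $\beta=\beta'$ we apply the substitution
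\begin{equation}\label{red}
x_ix_i'\mapsto x_i,\qquad\Gamma_i'\mapsto\Gamma_i .
\end{equation}
In this way we define the Hamiltonians $\mathsf H_k=t_{V_k}^{[0]}$ for $1\le k\le r$.

In affine type we need one more integral. Define weights $\lambda$ and $\lambda'$ by $\lambda(h_i)=-\ell_i(\delta)$ and $\lambda'(h_i)=\ell_i'(\delta)$. They have level zero, because $m_i^\vee$ is proportional to $d_im_i$, and \eqref{Euler} gives $\sum d_im_i\ell_i(\delta)=\frac12(\delta,\delta)=0$. So $\lambda$ is Weyl conjugate to a sum of the $\varpi_k$. By (V2), the corresponding tensor product $V$ has $\dim V_\lambda=1$. Choose $V'$ in the same way for $\lambda'$, and put
\[
\mathsf J=t_V^{[1]}\,t_{V'}^{[-1]}.
\]

\begin{prop}\label{indepq}
In finite type, $\mathsf H_1,\dots,\mathsf H_r$ are independent for all $S,S'$. In affine type, $\mathsf H_1,\dots,\mathsf H_r,\mathsf J$ are independent for all $(S,S')$ outside a proper algebraic subset that does not contain $0$.
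\end{prop}

\begin{proof}
The part of $\mathsf H_k$ that is free of $x$ is the character $\sum_\nu\dim(V_k)_\nu\gamma_\nu^2$. By (V2), these characters have multiplicatively independent leading monomials $\gamma_{\varpi_k}^2$, so they are independent.

In affine type, $\mathsf J=x^\delta P+(\text{terms of higher degree in }x)$, where $P$ is a Laurent polynomial in $\Gamma$ and a polynomial in $S,S'$. As in Proposition \ref{indep}, it suffices to show that $P\neq0$ at $S=S'=0$. There the lowest term of $t_V^{[1]}$ is
\[
x^\delta\prod_iy_i^{-m_i}\sum_\nu\gamma_\nu\gamma'_\nu\,\Tr_{V_\nu}\prod_\prec^{\longrightarrow}\frac{e_i^{m_i}}{m_i!}.
\]
Consider the term $\nu=\lambda$. The factor $e_i^{m_i}$ acts on the weight space of $\lambda+\sum_{j\succ i}m_j\alpha_j$. This weight takes the value $-m_i$ on $h_i$, so $e_i^{m_i}$ acts injectively by the representation theory of $\mathfrak{sl}_2$. Hence the product is invertible on the line $V_\lambda$, and its trace is non-zero. Different $\nu$ give different monomials $\gamma_\nu$, so there is no cancellation. The same argument, with $f_i$ and $\lambda'$, applies to $t_{V'}^{[-1]}$.
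\end{proof}

Poisson commutativity will follow from the quantum statement.

\subsection{Quantum deformed relativistic Toda systems}

Now let $\Gamma_i$ be the shift operator $x_i\mapsto qx_i$, and let $\Gamma_i'$ act in the same way on $x_i'$. We keep the formulae \eqref{uv}, in the order written. In \eqref{relLax} we replace $e_i$ and $f_i$ by $X_i^+$ and $X_i^-$, and the exponentials in $L^\pm_V$ by $\exp_{q_i^{\pm2}}$, where
\[
\exp_s(y)=\sum_{n\ge0}\frac{y^n}{(1)_s\cdots(n)_s},\qquad(n)_s=1+s+\dots+s^{n-1}.
\]
The sums terminate on $V$. By (V1), the operators $t_V^{[n]}$ are Laurent polynomials in $q$, and at $q=1$ they reduce to the classical functions.

\begin{prop}\label{commq}
The operators $t_V^{[n]}$, for all $n$ and all tensor products $V$ of fundamental modules, commute.
\end{prop}

\begin{proof}
We first show that $L^\pm_{V\otimes W}=L_V^{\pm(1)}L_W^{\pm(2)}$, where the superscripts indicate the tensor factor. This part follows the argument of \cite[Theorem 0.1]{Be}.

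Let $s_1,\dots,s_{2|I|}$ be the coefficients $u_i,v_i$ in the order in which they occur in $L^+$, and let $i_1,\dots,i_{2|I|}$ be their vertices. We claim that
\begin{equation}\label{torus}
s_ls_k=q^{(\alpha_{i_k},\alpha_{i_l})}s_ks_l\qquad(k<l).
\end{equation}
Indeed, $y_ix_j=q^{d_i\ell_i(\alpha_j)}x_jy_i$. For $u_i$ before $v_j$, the exponent in \eqref{torus} is therefore the left side of \eqref{Euler}. For $i\prec j$, both for $u_i$ before $u_j$ and for $v_j$ before $v_i$, it is $d_i\ell_i(\alpha_j)-d_j\ell_j(\alpha_i)=d_ia_{ij}$.

On $V\otimes W$ the element $s_kX^+_{i_k}$ acts as $A_k+B_k$, where
\[
A_k=s_kX^+_{i_k}\otimes1,\qquad B_k=s_kK_{i_k}\otimes X^+_{i_k}.
\]
Since $B_kA_k=q_{i_k}^2A_kB_k$, the $q$-exponential of $A_k+B_k$ is that of $A_k$ times that of $B_k$. By \eqref{torus}, $B_k$ commutes with $A_l$ for $k<l$. So all the exponentials of the $A_k$ can be moved to the left. Finally, $B_k=\gamma^{(1)}(s_k\,1\otimes X_{i_k}^+)(\gamma^{(1)})^{-1}$, and $\gamma$ acts on $V\otimes W$ as $\gamma^{(1)}\gamma^{(2)}$. This proves the formula for $L^+$. For $L^-$ the proof is the same, with the exponents in \eqref{torus} and in the relation between $A_k$ and $B_k$ changing sign.

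The entries of $L^-$ commute with those of $L^+$, so $t_{V\otimes W}=t_Vt_W$. Isomorphic modules have the same transfer matrix. By (V3), $t_{V_k(w)}$ therefore commutes with $t_{V_l(w')}$. Since $t_{V_k(w)}=\sum_nw^{nm_0}t_{V_k}^{[n]}$, all the $t_{V_k}^{[n]}$ commute. For a tensor product $V$, the $t_V^{[n]}$ are polynomials in them.
\end{proof}

As an example take $A_{n-1}$, with both orders natural, $S_i=S$, $S_i'=S'$, and the vector representation. Put $G_i=\Gamma_i/\Gamma_{i-1}$ with $\Gamma_0=\Gamma_n=1$. For $j<i$ the relevant matrix entries are
\[
L^+_{ji}=u_j\cdots u_{i-2}(u_{i-1}+v_{i-1})G_i,\qquad L^-_{ij}=q^{i-j}(u'_{i-1}+v'_{i-1})v'_{i-2}\cdots v'_jG'_j .
\]
After \eqref{red} we make the substitution $x_k=-\kappa q^{-1}(\xi_k/\xi_{k+1})G_{k+1}G_k^{-1}$, which preserves the commutation relations. The result is
\[
\mathsf H_1=\sum_iG_i^2-\sum_{j<i}a^{i-j-1}\frac{\xi_j}{\xi_i}\bigl(c+dG_i^2-aq^{-2}G_i^4\bigr)G_{j+1}^2\cdots G_{i-1}^2 ,
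\]
with $a=-\kappa q^2S'$, $c=\kappa S$ and $d=\kappa(1+SS')$. This is the open deformed relativistic Toda operator of \cite{V}, with shift operators $G_i^2$ and step $q^2$, on the level $\prod G_i=1$.

We collect the results of this section.

\begin{theorem}\label{mainq}
For every Cartan matrix of finite or affine type, every pair of orders and all $S,S'$, the deformed relativistic Hamiltonians $\mathsf H_1,\dots,\mathsf H_r$, together with $\mathsf J$ in affine type, commute both classically and as $q$-difference operators. The open systems are integrable for all $S,S'$. The closed systems are integrable for generic $S,S'$, and in particular for all sufficiently small ones.
\end{theorem}

\begin{proof}
In the algebra generated by $x_ix_i'$, $\Gamma_i^{\pm1}$ and $(\Gamma_i')^{\pm1}$, the elements $\Gamma_i'/\Gamma_i$ are central. Hence \eqref{red} is a homomorphism, and Proposition \ref{commq} gives quantum commutativity. Dividing the commutators by $q-1$ and setting $q=1$ gives Poisson commutativity. Independence of the classical Hamiltonians, which are the symbols of the quantum ones at $q=1$, is Proposition \ref{indepq}.
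\end{proof}

\end{document}
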